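# A short proof that value functions of unitary networks converge in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Ghosh proved that the optimal discounted cost of a unitary processing network converges, in heavy traffic, to the value of Harrison's Brownian control problem. We give a short, self-contained proof of both the upper and the lower bound. It uses only textbook probability and linear algebra, and it removes four of the original assumptions.

## 1. Introduction

**Previous results.** Harrison [9] proposed the Brownian control problem (BCP) as a formal limit of scheduling problems for critically loaded networks. Kushner and Martins [12] justified the approximation for the criss-cross network. The general result is due to Budhiraja and Ghosh [1, Theorem 2.18]: for unitary networks, the value functions converge to the value of the BCP. I know of no other proof in this generality.

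Their proof occupies two long papers.

- The lower bound [2] uses a random time transformation and multiparameter martingales.
- The upper bound [1] uses the workload reduction [11], a PDE characterization of the value [3], and an approximation from [4]. It then builds a jump control with Skorokhod reflection and a policy with safety stocks, and applies an invariance principle [13] inductively.

Cohen [5] later showed that the weak-M1 topology can replace the time transformation in existence proofs for singular control. Ata, Guang, Harrison and Si [7] recently proposed drift-control policies for general networks, leaving near optimality as a conjecture supported by computation.

**What is new.** We prove the whole convergence theorem without using any of these results. The proof exploits the linearity of the cost and the constraints, in three steps.

1. *Averaging.* Averaging a control over short time intervals preserves its cost and constraints. Only a sequence of random vectors then has to be tight, so no time transformation is needed.
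2. *Smoothing.* Conditioning on the Brownian path also preserves cost and constraints. This replaces the PDE theory and leads to a bounded drift that almost respects the state constraint.
3. *Repair.* The network uses this drift and suspends service at nearly empty buffers. One pathwise inequality bounds the cost of the suspensions. No reflected limit process has to be identified.

We do not need Assumptions 2.6, 2.12, 2.13 and 2.15 of [1]. These are a condition on the workload geometry, nondegeneracy of the covariance, deviation bounds for the renewal processes, and regularity of a Skorokhod map.

**Borrowed ideas.** Controls that depend continuously on finitely many Brownian samples come from [12], and are also used in [1]. Approximating singular controls by bounded drifts is a known device; see [6, 7] and their references. The martingale in Lemma 2 is of the kind used in [2], and a vector like $y^*$ in Lemma 1 appears in [1, Corollary 3.3]. Section 7 adapts the standard regulator bound for Harrison–Reiman matrices [10] and Galmarino's test for stopping times.

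**Tools.** We use Wald's identities, Doob's inequality, the theorems of Prokhorov and Perron–Frobenius, and the following standard facts (see, e.g., [8]).

- *Donsker's theorem.* Suppose that for each $r$ the vectors $\chi^r(n)$ are i.i.d. and centred, that $\{|\chi^r(1)|^2\}_r$ is uniformly integrable, and that the covariances tend to $\Gamma$. Then $r^{-1}\sum_{n\le r^2t}\chi^r(n)$ converges weakly to a Brownian motion with covariance $\Gamma$. One may compose with random time changes that converge locally uniformly in probability to a deterministic continuous function.
- *Lévy's theorem.* A continuous martingale starting at $0$ with quadratic covariation $\Sigma t$ is a Brownian motion with covariance $\Sigma$ relative to the given filtration.

## 2. The model and the theorem

We write $|\cdot|$ for the maximum norm and $\|z\|_t=\sup_{s\le t}|z(s)|$. Inequalities and negative parts $z^-$ are componentwise, and $\mathbf 1$ is a vector of ones. Processes are right continuous with left limits. The parameter $r\ge1$ tends to infinity along a sequence. Constants $C$ do not depend on $r$ or $t$.

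### The network

There are $I$ buffers, $J$ activities and finitely many servers. Activity $j$ uses one server to process jobs from buffer $b(j)$. Let $A_{kj}=1$ if that server is $k$, and $A_{kj}=0$ otherwise.

We call each activity and each exogenous arrival stream a *clock*. In the $r$th network, clock $e$ has i.i.d. durations $v_e(n)>0$ with mean $1/\mu_e^r$, and i.i.d. jumps $\xi_e(n)\in\mathbb Z^I$, for $n\ge1$. These sequences, the *primitives*, are mutually independent. We suppress their dependence on $r$.

The jump of an arrival clock adds one job to its buffer. The jump of activity $j$ removes one job from $b(j)$. That job joins buffer $i$ with probability $P_{ij}$ and leaves with probability $1-\sum_iP_{ij}$. The jump laws do not depend on $r$.

**(A1)** For each $e$, we have $r(\mu_e^r-\mu_e)\to\theta_e\in\mathbb R$ with $\mu_e>0$, and $\operatorname{Var}v_e(1)\to\sigma_e^2$. The variables $v_e(1)^2$ are uniformly integrable in $r$.

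Put $a_e^r=\mu_e^rE\xi_e(1)$ and $a_e=\mu_eE\xi_e(1)$. Let $\alpha$ be the sum of $a_e$ over the arrival clocks. Let $R$ be the $I\times J$ matrix with columns $-a_j$, so that
$$R_{ij}=\mu_j\big(1_{\{b(j)=i\}}-P_{ij}\big).$$

**(A2)** The system $x\ge0$, $Rx=\alpha$, $Ax\le\mathbf 1$ has exactly one solution $x^*$, and $Ax^*=\mathbf 1$.

Activity $j$ is *basic* if $x_j^*>0$.

**(A3)** Every buffer is served by a basic activity.

All three conditions are assumed in [1]: see condition (2.2) and Assumptions 2.1, 2.3 and 2.5 there. Define
$$Ky=\big(Ay,\ (-y_j)_{j\text{ nonbasic}}\big),\qquad \mathcal K=\{y\in\mathbb R^J:Ky\ge0\}.$$

### Policies

A policy is a process $T=(T_j)$, where $T_j(s)$ is the time given to activity $j$ up to time $s$. For arrival clocks we use the conventions $T_e(s)=s$ and $x_e^*=1$. Let $S_e$ be the renewal counting process of the durations $v_e(n)$, and let $N_e(s)=S_e(T_e(s))$. Given $q^r\in\mathbb Z_+^I$, the queue length vector is
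$$Q(s)=q^r+\sum_e\sum_{n\le N_e(s)}\xi_e(n).$$
Set
$$Q^r(t)=\frac{Q(r^2t)}r,\qquad Y^r(t)=\frac{x^*r^2t-T(r^2t)}r,\qquad \tau_e(t)=N_e(r^2t)+1 .$$

As in [1, Definition 2.7], a policy is *admissible* if the following hold.

1. $T(0)=0$, and both $T(s)$ and $s\mathbf 1-AT(s)$ are nondecreasing.
2. $Q\ge0$.
3. There is a $\sigma$-field $\mathcal G$, independent of the primitives, with the following property. For a vector $m=(m_e)$ of positive integers, let
$$\mathcal H(m)=\mathcal G\vee\sigma\{v_e(n),\xi_e(n):n\le m_e,\text{ all }e\}.$$
Then $\{\tau(t)\le m\}\in\mathcal H(m)$ for all $t$ and $m$, and $KY^r$ is adapted to the filtration
$$\mathcal F_t^r=\{H: H\cap\{\tau(t)\le m\}\in\mathcal H(m)\text{ for all }m\}.$$

Condition 1 implies that $T$ is 1-Lipschitz and that $KY^r$ is nonnegative and nondecreasing.

Fix a discount rate $\gamma>0$ and cost vectors $h>0$ and $p\ge0$. Let $V^r$ be the infimum over admissible policies of
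$$E\int_{[0,\infty)}e^{-\gamma t}\big[h\cdot Q^r(t)\,dt+p\cdot d(KY^r)(t)\big].\tag{1}$$

### The Brownian control problem

Put
$$\theta=\sum_ex_e^*\theta_eE\xi_e(1),\qquad \Sigma=\sum_ex_e^*\mu_e\big[\operatorname{Cov}\xi_e(1)+\sigma_e^2a_ea_e^{\top}\big].$$
As in [1], $\Sigma$ is the limiting covariance of the network noise. The formula displayed there has $\sigma_e^2$ where the renewal central limit theorem gives $\mu_e^3\sigma_e^2$; we have restored this factor.

Fix $q\in\mathbb R_+^I$. A *Brownian system* is a filtered probability space with a driftless $(\mathcal F_t)$-Brownian motion $X$ of covariance $\Sigma$. On it we write $\zeta(t)=q+\theta t+X(t)$.

A *BCP control* is an adapted process $Y$ on some Brownian system such that $\zeta+RY\ge0$ and $KY$ is nonnegative and nondecreasing. Its cost is (1) with $(\zeta+RY,Y)$ in place of $(Q^r,Y^r)$, where $Y(0-)=0$. Let $V$ be the infimum of these costs.

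> **Theorem.** Assume (A1)–(A3). If $q^r/r\to q$, then $V^r\to V$.

Let $\nu(dt)=e^{-\gamma t}dt$ on $[0,\infty)$, and define the linear function
$$c(z,y)=h\cdot(z+Ry)+\gamma\,p\cdot Ky=h\cdot z+g\cdot y,\qquad g=R^\top h+\gamma K^\top p .$$
Define the *netput* of the network by $\zeta^r=Q^r-RY^r$. By Tonelli's theorem, the network cost and the BCP cost are
$$E\int c(\zeta^r,Y^r)\,d\nu\qquad\text{and}\qquad E\int c(\zeta,Y)\,d\nu .$$

## 3. Two lemmas

Define $B:\mathbb R^I\to\mathbb R^J$ by $(Bw)_j=x_j^*w_{b(j)}$, and let $D=RB$. The map $B$ sends $\mathbb R_+^I$ into $\mathcal K$. The off-diagonal entries of $D$ are nonpositive.

**Lemma 1 (geometry).**

(a) If $u\in\mathcal K$ and $|u|\le\min_{j\text{ basic}}x_j^*$, then $x^*-u\ge0$ and $A(x^*-u)\le\mathbf 1$.

(b) $|y|\le C|Ry|$ for all $y\in\mathcal K$.

(c) $D$ is invertible, and $D^{-1}$ has nonnegative entries.

*Proof.* Part (a) is immediate from the definition of $\mathcal K$.

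(b) Suppose $y\in\mathcal K$ and $Ry=0$. By (a), $x^*-\varepsilon y$ solves the system in (A2) for small $\varepsilon>0$. Hence $y=0$. So $|Ry|$ has a positive minimum on the compact set $\{y\in\mathcal K:|y|=1\}$.

(c) Let $\lambda_i=\sum_{j:b(j)=i}\mu_jx_j^*$, which is positive by (A3). Then
$$D=(\mathrm{Id}-\Pi)\operatorname{diag}(\lambda),\qquad \Pi_{il}=\lambda_l^{-1}\sum_{j:b(j)=l}P_{ij}\mu_jx_j^* .$$
The matrix $\Pi$ is nonnegative with column sums at most $1$. If its spectral radius were $1$, Perron–Frobenius would give a nonzero $w\ge0$ with $Dw=0$. Then $Bw$ would be a nonzero element of $\mathcal K$ with $RBw=0$, contradicting (b). So the radius is less than $1$, and $D^{-1}=\operatorname{diag}(\lambda)^{-1}\sum_{n\ge0}\Pi^n\ge0$. ∎

Put $d=|D^{-1}\mathbf 1|$ and $y^*=BD^{-1}\mathbf 1$. Then
$$y^*\in\mathcal K,\qquad Ry^*=\mathbf 1,\qquad |y^*|\le d.\tag{2}$$
Since $h>0$ and $p\ge0$, part (b) also gives
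$$c(z,y)\ge0\quad\text{and}\quad |y|\le C\big(c(z,y)+|z|\big)\qquad\text{if }y\in\mathcal K,\ z+Ry\ge0.\tag{3}$$

Next, define the centred i.i.d. vectors $\chi_e(n)=\xi_e(n)-a_e^rv_e(n)$, and put
$$X^r(t)=\frac1r\sum_e\sum_{n\le\tau_e(t)}\chi_e(n).$$

**Lemma 2 (noise).** For any sequence of admissible policies:

(a) $E\|X^r\|_t^2+E\|\zeta^r\|_t^2\le C(1+t)^2$.

(b) $Q^r$ is $(\mathcal F_t^r)$-adapted, and $X^r$ is an $(\mathcal F_t^r)$-martingale.

(c) If $\sup_rE\int|Y^r|\,d\nu<\infty$, then $(X^r,\zeta^r)\Rightarrow(X,\zeta)$.

*Proof.* (a) Fix $t$ and let $n_e=S_e(r^2t)+1$. This is an ordinary stopping time for the primitives of clock $e$, and $\tau_e(s)\le n_e$ for $s\le t$.

By (A1), there is $\ell$ with $\inf_rE[v_e(1)\wedge\ell]>0$. Wald's identity gives
$$En_e\cdot E[v_e(1)\wedge\ell]=E\sum_{n\le n_e}(v_e(n)\wedge\ell)\le r^2t+\ell .$$
Thus $En_e\le Cr^2(1+t)$. Doob's inequality and Wald's second identity now give $E\|X^r\|_t^2\le C(1+t)$.

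Write $\bar T_e(t)=T_e(r^2t)/r^2$. Since $Rx^*=\alpha$, we have $RY^r=r\sum_ea_e\bar T_e$. Also, $\sum_{n\le\tau_e(t)}v_e(n)$ exceeds $T_e(r^2t)$ by at most $v_e(\tau_e(t))$. Substituting $\xi_e=\chi_e+a_e^rv_e$ in the definition of $Q$ therefore gives
$$\zeta^r=\frac{q^r}r+X^r+\sum_er(a_e^r-a_e)\bar T_e+\varepsilon^r,\qquad \|\varepsilon^r\|_t\le\frac Cr\sum_e\Big(1+\max_{n\le n_e}v_e(n)\Big).\tag{4}$$
For every $\eta>0$, Wald's identity yields
$$r^{-2}E\max_{n\le n_e}v_e(n)^2\le\eta^2+C(1+t)\,E\big[v_e(1)^2;\,v_e(1)>\eta r\big].$$
So $E\|\varepsilon^r\|_t^2$ is at most $C(1+t)$, and it tends to $0$ by uniform integrability. Part (a) follows from (4).

(b) On $\{\tau(t)=m\}$, both $Q^r(t)$ and $X^r(t)$ are functions of the primitives with indices at most $m$. Hence both processes are adapted.

For $s<t$ and $H\in\mathcal F_s^r$,
$$1_H\big(X^r(t)-X^r(s)\big)=\frac1r\sum_e\sum_{n\ge1}\chi_e(n+1)\,1_{H\cap\{\tau_e(s)\le n<\tau_e(t)\}}.$$
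The event $H\cap\{\tau_e(s)\le n\}$ is the union of the events $H\cap\{\tau(s)\le m\}$ over all $m$ with $m_e=n$. It therefore belongs to $\bigvee_{m:m_e=n}\mathcal H(m)$. The same holds for $\{\tau_e(t)\le n\}$.

This $\sigma$-field is independent of $\chi_e(n+1)$, so every term has mean zero. The series converges absolutely in $L^1$ because $E\tau_e(t)<\infty$.

(c) The functions $x_j^*t-\bar T_j(t)=Y_j^r(t)/r$ are 1-Lipschitz and tend to $0$ in $L^1(P\otimes\nu)$. Hence they tend to $0$ locally uniformly in probability. By the weak law of large numbers and monotonicity, $S_e(r^2t)/r^2\to\mu_et$ in the same sense. Therefore $\tau_e(t)/r^2\to\mu_ex_e^*t$.

The covariance of $\chi_e(1)$ tends to $\operatorname{Cov}\xi_e(1)+\sigma_e^2a_ea_e^\top$, and different clocks have independent primitives. Donsker's theorem with these time changes gives $X^r\Rightarrow X$. Now apply (4). ∎

## 4. Plans, rules, and the proof of the theorem

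We compare both $V$ and $V^r$ with two auxiliary values.

**Plans.** Fix $\delta>0$. For $k\ge1$ and a path $z$, put
$$\nu_k=\nu\big([(k-1)\delta,k\delta)\big),\qquad \langle z\rangle_k=\frac1{\nu_k}\int_{(k-1)\delta}^{k\delta}z\,d\nu .$$
A *$\delta$-plan* is a sequence $(Y_k)_{k\ge0}$ on a Brownian system such that $Y_0=0$, each $Y_k$ is $\mathcal F_{k\delta}$-measurable, and
$$Y_k-Y_{k-1}\in\mathcal K,\qquad \langle\zeta\rangle_k+RY_k\ge0\qquad(k\ge1).\tag{5}$$
Its cost is $E\sum_{k\ge1}\nu_k\,c(\langle\zeta\rangle_k,Y_k)$. The terms are nonnegative by (3). Let $V_\delta$ be the infimum of these costs.

**Rules.** Let $\rho_k(t)=\min\{(t/\delta-k)^+,1\}$, the ramp that rises from $0$ to $1$ on $[k\delta,(k+1)\delta]$. A *rule* is a map on paths of the form
$$\Psi(z)(t)=\sum_{k=1}^nf_k(z)\rho_k(t)$$
for some $\delta>0$ and finite $n$. Each $f_k$ is a bounded continuous $\mathcal K$-valued function of finitely many values $z(s)$ with $s\le k\delta$.

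A rule need not respect the state constraint, but it pays a penalty for violating it. Let $M=2d\sum_j|g_j|$ and
$$F_t(z,y)=c(z(t),y(t))+M\|(z+Ry)^-\|_t .$$
Then $F_t(0,0)=0$ and
$$|F_t(z,y)-F_t(z',y')|\le C\big(\|z-z'\|_t+\|y-y'\|_t\big).\tag{6}$$
Define
$$\Phi(\Psi)=E\int F_t(\zeta,\Psi(\zeta))\,\nu(dt),\qquad V_*=\inf_\Psi\Phi(\Psi).$$
The zero rule shows that $V_*<\infty$.

**Proposition 3 (averaging).** For every $\delta>0$, $V_\delta\le V$ and $V_\delta\le\liminf_rV^r$.

**Proposition 4 (smoothing).** $V_*\le\liminf_{\delta\to0}V_\delta$.

**Proposition 5 (repair).** $V\le V_*$ and $\limsup_rV^r\le V_*$.

Together these give
$$\max\Big\{V,\ \limsup_rV^r\Big\}\le V_*\le\liminf_{\delta\to0}V_\delta\le\min\Big\{V,\ \liminf_rV^r\Big\},$$
which proves the theorem. It remains to prove the three propositions.

## 5. Averaging: proof of Proposition 3

Let $z,y$ be paths such that $z+Ry\ge0$ and $Ky$ is nonnegative and nondecreasing. Put $y_0=0$ and $y_k=\langle y\rangle_k$. By linearity,
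$$y_k-y_{k-1}\in\mathcal K,\qquad \langle z\rangle_k+Ry_k\ge0,\qquad \sum_k\nu_k\,c(\langle z\rangle_k,y_k)=\int c(z,y)\,d\nu .\tag{7}$$
So the averages of a BCP control form a $\delta$-plan with the same cost. This proves $V_\delta\le V$.

For the second inequality, assume $v=\liminf_rV^r<\infty$. Along a subsequence, choose admissible policies whose costs are finite and tend to $v$. By (3) and Lemma 2(a), $\sup_rE\int|Y^r|\,d\nu<\infty$. Thus Lemma 2(c) applies, and each $\langle Y^r\rangle_k$ is bounded in $L^1$, hence tight.

Along a further subsequence,
$$\big(X^r,\zeta^r,(\langle Y^r\rangle_k)_{k\ge1}\big)\Rightarrow\big(X,\zeta,(Y_k)_{k\ge1}\big),$$
where sequences carry the product topology. Put $Y_0=0$. Jointly with this convergence,
$$\langle Q^r\rangle_k\Rightarrow Q_k:=\langle\zeta\rangle_k+RY_k .$$

Apply (7) to $(\zeta^r,Y^r)$. The constraints are closed, so $(Y_k)$ satisfies (5). By Fatou's lemma, its cost is at most $v$.

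It remains to supply a filtration. Let
$$\mathcal F_s=\sigma\{X(s'),\,Q_k,\,KY_k:\ s'\le s,\ k\delta\le s\}.$$
By Lemma 1(b), the linear map $y\mapsto(Ry,Ky)$ is injective. Since $RY_k=Q_k-\langle\zeta\rangle_k$, it follows that $Y_k$ is $\mathcal F_{k\delta}$-measurable.

Let $G$ be a bounded continuous function of finitely many generators of $\mathcal F_s$. Let $G^r$ be the same function of the corresponding variables $X^r(s')$, $\langle Q^r\rangle_k$ and $\langle KY^r\rangle_k$. By admissibility and Lemma 2(b), $G^r$ is $\mathcal F_s^r$-measurable and
$$E\big[G^r\,(X^r(t)-X^r(s))\big]=0\qquad(t>s).$$
Lemma 2(a) gives uniform integrability, so $E[G\,(X(t)-X(s))]=0$. By a monotone class argument, $X$ is an $(\mathcal F_t)$-martingale.

The process $X$ has the law of a Brownian motion with covariance $\Sigma$. It is therefore continuous with quadratic covariation $\Sigma t$, and Lévy's theorem makes it an $(\mathcal F_t)$-Brownian motion. Thus $(Y_k)$ is a $\delta$-plan, and $V_\delta\le v$. ∎

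## 6. Smoothing: proof of Proposition 4

Take a $\delta$-plan with finite cost $v$. By (3),
$$\sum_k\nu_kE|Y_k|<\infty.\tag{8}$$

**Step 1: condition on the Brownian path.** Replace each $Y_k$ by $E[Y_k\mid\zeta]$, conditioning on the whole path. By linearity, this preserves (5), (8) and the cost.

The increments of $\zeta$ after time $k\delta$ are independent of $\mathcal F_{k\delta}$. Hence the new $Y_k$ is measurable with respect to $\sigma\{\zeta(s):s\le k\delta\}$.

**Step 2: interpolate.** Put $\Delta_k=Y_k-Y_{k-1}$ and $y^n=\sum_{k=1}^n\Delta_k\rho_k$. We first bound the constraint violation. Let
$$w_\delta(t)=\sup\{|\zeta(s)-\zeta(s')|:s,s'\le t,\ |s-s'|\le3\delta\}.$$
Set $Y_{-1}=0$ and $\langle\zeta\rangle_{-1}=\langle\zeta\rangle_0=\zeta(0)=q$. Then $RY_k\ge-\langle\zeta\rangle_k$ for all $k\ge-1$.

Suppose $t\in[k\delta,(k+1)\delta]$ with $0\le k\le n$. Then $y^n(t)$ is a convex combination of $Y_{k-1}$ and $Y_k$. Both $\langle\zeta\rangle_{k-1}$ and $\langle\zeta\rangle_k$ lie within $w_\delta(t)$ of $\zeta(t)$. For $t\ge(n+1)\delta$ we have $y^n(t)=Y_n$. Therefore
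$$\|(\zeta+Ry^n)^-\|_t\le w_\delta(t)+2\|\zeta\|_t\,1_{\{t>n\delta\}}.\tag{9}$$

Next we compute the linear part of the cost. Let $c_0=E\int h\cdot\zeta\,d\nu$ and $\bar\nu_k=\nu([(k-1)\delta,\infty))$. By (8) we may rearrange the series defining $v$, which gives
$$v=c_0+\sum_{k\ge1}\bar\nu_k\;g\cdot E\Delta_k .$$
Because $\nu$ is exponential, $\int\rho_k\,d\nu=\kappa\bar\nu_k$ for a constant $\kappa\in[e^{-2\gamma\delta},1]$ that does not depend on $k$. Since $v\ge0$,
$$\lim_{n\to\infty}E\int c(\zeta,y^n)\,d\nu=c_0+\kappa(v-c_0)\le v+2\gamma\delta|c_0|.$$
Combining this with (9), we obtain
$$\limsup_{n\to\infty}E\int F_t(\zeta,y^n)\,\nu(dt)\le v+\epsilon(\delta),\qquad \epsilon(\delta)=2\gamma\delta|c_0|+M\,E\int w_\delta\,d\nu.\tag{10}$$
The error $\epsilon(\delta)$ does not depend on the plan. It tends to $0$ with $\delta$ by dominated convergence.

**Step 3: approximate by a rule.** Fix $n$. Each $\Delta_k$ is integrable and measurable with respect to $\sigma\{\zeta(s):s\le k\delta\}$. So it is an $L^1$ limit of bounded continuous functions $f_k$ of finitely many such values $\zeta(s)$.

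We may take $f_k$ to be $\mathcal K$-valued by composing with the Euclidean projection onto the closed convex cone $\mathcal K$. This projection is Lipschitz and fixes $\Delta_k$. By (6), the resulting rule satisfies
$$\Phi(\Psi)\le E\int F_t(\zeta,y^n)\,\nu(dt)+C\sum_{k\le n}E|f_k(\zeta)-\Delta_k|,$$
and the last sum can be made arbitrarily small.

Now (10) gives $V_*\le v+\epsilon(\delta)$. Taking the infimum over plans gives $V_*\le V_\delta+\epsilon(\delta)$. ∎

## 7. Repair: proof of Proposition 5

Fix a rule $\Psi$. We show that $V\le\Phi(\Psi)$ and $\limsup_rV^r\le\Phi(\Psi)$. In this section, constants $C$ may depend on $\Psi$.

For the BCP, take
$$Y(t)=\Psi(\zeta)(t)+y^*\,\|(\zeta+R\Psi(\zeta))^-\|_t .$$
By (2), this is a BCP control. Since $g\cdot y^*\le M$, its cost is at most $\Phi(\Psi)$.

For the network, let $u$ be the right derivative of $\Psi(\zeta^r)$. Thus $u(t)=f_k(\zeta^r)/\delta$ on $[k\delta,(k+1)\delta)$ for $1\le k\le n$, and $u(t)=0$ otherwise. It is bounded, $\mathcal K$-valued, and determined by the netput observed so far. Define the policy by $T(0)=0$ and
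$$\dot T_j(r^2t)=\Big(x_j^*-\frac{u_j(t)}r\Big)\,1\{Q_{b(j)}(r^2t)\ge J\}.\tag{11}$$
We take $r$ large enough that Lemma 1(a) applies to $u/r$.

**Step 1: the policy is admissible.** Discard a null set so that each clock has positive durations with infinite sum. Call arrivals, service completions and the review times $r^2k\delta$ *events*. The rates in (11) are constant between events and are determined by the path up to the latest event. Since $N_e(s)\le S_e(s)<\infty$, events do not accumulate. So (11) defines $T$ by a measurable recursion over events.

Condition 1 follows from Lemma 1(a). At most $J$ services finish at any instant, and only at buffers that held at least $J$ jobs just before. This gives condition 2.

For condition 3, take $\mathcal G$ trivial. The time and outcome of the next event depend only on the path so far and on the current primitives $(v_e(N_e+1),\xi_e(N_e+1))$. Induction over events therefore shows the following. If realizations $\omega,\omega'$ of the primitives agree at all indices $n\le\tau_e(t,\omega)$, for all $e$, then they produce the same $(T,N,Q)$ on $[0,r^2t]$.

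Given $m$, obtain $\omega^m$ from $\omega$ by replacing all primitives with indices $n>m_e$ by fixed values. Applying the preceding statement in both directions gives
$$\tau(t,\omega)\le m\iff\tau(t,\omega^m)\le m,$$
and on this event $Y^r(t,\omega)=Y^r(t,\omega^m)$. Since $\omega^m$ is $\mathcal H(m)$-measurable, condition 3 follows.

**Step 2: the penalty pays for the suspensions.** Define
$$Z=\zeta^r+R\Psi(\zeta^r),\qquad L_i(t)=r\int_0^t1\{Q_i^r(s)<J/r\}\,ds,\qquad \Lambda_j(t)=\int_0^t\Big(x_j^*-\frac{u_j}r\Big)\,dL_{b(j)} .$$
Integrating (11) gives
$$Y^r=\Psi(\zeta^r)+\Lambda,\qquad Q^r=Z+R\Lambda .$$
The rates $x_j^*-u_j/r$ lie in $[0,1]$, so $|\Lambda|\le|L|$. Also $|\Lambda-BL|\le C|L|/r$, and hence $|R\Lambda-DL|\le C|L|/r$.

Fix $t$ and $i$. At every $s\le t$ with $Q_i^r(s)<J/r$, we therefore have
$$(DL(s))_i\le\beta:=\frac Jr+\|Z^-\|_t+\frac Cr|L(t)| .$$
Since $L$ is continuous, this also holds at the supremum $s_0$ of such times. On $[s_0,t]$, the coordinate $L_i$ is constant and the other coordinates are nondecreasing. The off-diagonal entries of $D$ are nonpositive, so $(DL(t))_i\le\beta$. If there is no such $s$, then $L_i(t)=0$ and $(DL(t))_i\le0\le\beta$.

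Thus $DL(t)\le\beta\mathbf 1$. Since $D^{-1}\ge0$ and $L\ge0$, we get $|L(t)|\le d\beta$. For $r\ge2dC$ we can absorb the last term of $\beta$, which gives
$$|Y^r(t)-\Psi(\zeta^r)(t)|\le|L(t)|\le2d\Big(\|Z^-\|_t+\frac Jr\Big).\tag{12}$$
By the choice of $M$,
$$V^r\le E\int c(\zeta^r,Y^r)\,d\nu\le\int EF_t(\zeta^r,\Psi(\zeta^r))\,\nu(dt)+\frac{MJ}{\gamma r}.\tag{13}$$

**Step 3: pass to the limit.** Since $\Psi$ is bounded, (12) and Lemma 2(a) give $E|Y^r(t)|\le C(1+t)$. Hence $\zeta^r\Rightarrow\zeta$ by Lemma 2(c).

By (6), the functional $z\mapsto F_t(z,\Psi(z))$ is continuous under locally uniform convergence. It is therefore continuous in the Skorokhod topology at continuous paths. Its absolute value is at most $C(1+\|z\|_t)$, so Lemma 2(a) gives uniform integrability. Thus, for every $t$,
$$EF_t(\zeta^r,\Psi(\zeta^r))\to EF_t(\zeta,\Psi(\zeta)).$$
These expectations are bounded in absolute value by $C(1+t)$. By dominated convergence, the right side of (13) tends to $\Phi(\Psi)$. ∎

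This completes the proof of the theorem.

## 8. Remarks

1. **The Skorokhod assumption.** Our $D$ is the reflection matrix of [1]. The proof of Lemma 1(c) shows that, up to positive scaling of its columns, it is always of Harrison–Reiman type. In [1] this structure is checked for three families of examples.

2. **Server sharing.** Policy (11) lets a server divide its effort among activities, as the definition of admissibility in [1] allows. The particular policy built in [1] alternates between activities instead, but that feature is not part of the theorem.

3. **Theorem 2.17 of [1].** That intermediate result gives policies whose costs converge to the cost of an $\varepsilon$-optimal BCP control. It also follows from our theorem. Let a BCP control have finite cost $v\ge V$. Since (A2) forces $\alpha\ne0$, the policy $T\equiv0$ has finite cost $c_r\to\infty$. For large $r$, use an independent coin, included in $\mathcal G$, to choose this policy with probability $(v-V)/c_r$. Otherwise use a policy with cost at most $V^r+1/r$. The resulting costs tend to $v$.
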